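\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[An (FA) group acting on a real tree]{An elementary example of an (FA) group acting on a real tree with finite arc stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E08, 20F65.}
\keywords{Real trees, property (FA), Thompson's group $V$.}

\begin{abstract}
We give a short proof of Minasyan's theorem that a finitely generated group with property (FA) can act on an $\R$-tree with finite arc stabilizers and no global fixed point. The small cancellation theory of the original proof is replaced by an explicit chain of finite symmetric groups in Thompson's group $V$. Only textbook facts about trees are assumed.
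\end{abstract}
\maketitle

\section{Introduction}

By Bass--Serre theory \cite{Serre}, splittings of a group correspond to its actions on simplicial trees. An action on an $\R$-tree that is \emph{non-trivial}, meaning that no point is fixed by the whole group, often leads to a splitting as well. Building on work of Rips, Bestvina and Feighn \cite{BF} proved this for stable minimal actions of finitely presented groups. Sela \cite{Sela} and Guirardel \cite{Guirardel} treated finitely generated groups under stronger hypotheses on stabilizers.

A group has \emph{property (FA)} if it fixes a vertex in each of its actions without inversions on a simplicial tree. Shalen \cite{Shalen} asked whether a finitely generated group with this property must also fix a point in each isometric action on an $\R$-tree. Dunwoody and Minasyan gave counterexamples, with large arc stabilizers, in the later withdrawn preprint \cite{DM}. Minasyan then obtained the following stronger result \cite[Thm.~1.1]{Min}, which we reprove here.

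\begin{thm}\label{thm:main}
There are a finitely generated group $L$ and an isometric action of $L$ on an $\R$-tree $T$ such that
\begin{itemize}
\item[(i)] $L$ has property (FA);
\item[(ii)] the action is non-trivial, and the stabilizer of every arc is finite;
\item[(iii)] no finitely presented group with property (FA) maps onto $L$.
\end{itemize}
\end{thm}

We keep the framework of \cite[Sec.~2]{Min}, which grew out of \cite{DM} and Dunwoody's folding sequences \cite{Dun}. The group $L$ is a direct limit of doubles of an auxiliary group $M$ along finite subgroups $G_1<G_2<\cdots$, and $T$ is the limit of their Bass--Serre trees. Claims (i) and (iii) are easy in this framework. The difficulty is to find $M$ and to control the limit tree.

In \cite{Min} this control comes from a condition called (P4), which forbids certain subgroups of $M$ to be conjugate into any $G_n$. A group satisfying it is built as a limit of hyperbolic groups, using the combination theorem and an extension of Olshanskii's small cancellation theory over hyperbolic groups. Each map between consecutive trees is described in six steps through graphs of groups, and convergence is proved by bounding the number of folds between any two edges.

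We make two changes. First, we follow the turns of a path, dividing them into legal and illegal ones as in the theory of train tracks \cite{BH}. One computation with four edges (Lemma~\ref{lem:turn}) then gives convergence. It needs only a weak substitute for (P4), namely condition (C4) below. Second, this weaker condition can be met by an explicit example. We take $M$ to be Thompson's group $V$, and $G_n$ to be the group of all permutations of the $4n$ binary prefixes $1^j00$ and $1^j01$, $0\le j<2n$. All that is required of these groups is checked by hand in Section~\ref{sec:V}.

The group $V$ already appears in \cite{DM} and \cite[Sec.~2]{Min}, but with infinite subgroups $G_n$, and only for the version of the theorem that says nothing about arc stabilizers. Our subgroups do not satisfy (P4) (see Remark~\ref{rem:P4}), so the first change is needed for the second. Arguments adapted from earlier work are credited where they occur, and are proved in full.

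\section{Preliminaries}

Groups act on the left, and $\St_H(Y)$ is the subgroup of $H$ fixing every point of $Y$. An \emph{arc} is a non-degenerate geodesic segment. Its pointwise stabilizer has index at most two in its setwise stabilizer, so either may be meant in Theorem~\ref{thm:main}. We use the following standard facts.

\begin{itemize}
\item[(F1)] An amalgam $A*_CB$ acts without inversions on a simplicial tree, with one edge $e=[p,q]$ as a fundamental domain. The stabilizers of $p$, $q$ and $e$ are $A$, $B$ and $C$ \cite[I.4.1]{Serre}. In particular, the action is non-trivial if $A\ne C\ne B$.
\item[(F2)] Finite groups have (FA). Three subtrees of a simplicial tree that meet pairwise have a common vertex \cite[I.6.3, I.6.5]{Serre}.
\item[(F3)] A geodesic metric space is an $\R$-tree if and only if all its points $x,y,z,w$ satisfy the four-point inequality \cite[Ch.~2]{Chiswell}
\[d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}.\]
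\end{itemize}

\section{The limit group and property (FA)}\label{sec:L}

\subsection{The groups $L_n$}
Throughout Sections~\ref{sec:L}--\ref{sec:conv} we fix a finitely generated group $M$, a strictly increasing chain $G_1<G_2<\cdots$ of finite subgroups of $M$ with union $G$, and involutions $a_1,a_2,\ldots\in M$. We assume that, for all $n\ge1$,
\begin{itemize}
\item[(C1)] $a_n$ commutes with every element of $G_n$;
\item[(C2)] $G_{n+1}$ and $a_nG_{n+1}a_n$ generate $M$;
\item[(C3)] $M$ has (FA);
\item[(C4)] $a_nG_{n+1}a_n\cap G=G_n$.
\end{itemize}
Up to indexing, the first three conditions are (P1)--(P3) of \cite{Min}. Note that
\begin{equation}\label{eq:a}
a_n\notin G,\qquad\text{and}\qquad a_nga_n\notin G\ \text{ for all } g\in G_{n+1}\setminus G_n.
\end{equation}
Indeed, if $g\in G_{n+1}$ and $a_nga_n\in G$, then $a_nga_n\in G_n$ by (C4), so $g\in G_n$ by (C1). This is the second assertion, and it implies the first because $G_{n+1}\neq G_n$.

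Let $g\mapsto g'$ be an isomorphism from $M$ to a second copy $M'$, and put
\[L_n:=M*_{G_n}M'=\langle M,M'\mid g=g'\text{ for } g\in G_n\rangle .\]

\begin{lemma}[cf.\ {\cite[Lemma~2.2]{Min}}]\label{lem:phi}
There is an epimorphism $\phi_n:L_n\to L_{n+1}$ such that
\[\phi_n(g)=g\quad\text{and}\quad\phi_n(g')=a_n'\,g\,a_n'\qquad\text{for all } g\in M.\]
\end{lemma}

\begin{proof}
For $g\in G_n$, condition (C1) gives $a_n'ga_n'=(a_nga_n)'=g'=g$ in $L_{n+1}$. So $\phi_n$ is well defined. Its image contains $M$, hence $G_{n+1}'$, and it also contains $\phi_n(G'_{n+1})=(a_nG_{n+1}a_n)'$. By (C2) it contains $M'$.
\end{proof}

For $m\ge n$ let $\phi_{nm}:L_n\to L_m$ be the composite of these maps. It is the identity on $M$. It is also injective on $M'$, because $\phi_n$ takes $M'$ isomorphically to a conjugate of $M$.

\subsection{The group $L$}
Let $L$ be the direct limit of the sequence $(L_n,\phi_n)$, with canonical epimorphisms $\psi_n:L_n\to L$. As a quotient of $L_1$, it is finitely generated. The tripod argument in the next proof comes from \cite[Lemma~3.1]{DM} and \cite[Lemma~2.4]{Min}.

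\begin{lemma}\label{lem:FA}
The group $L$ has (FA).
\end{lemma}

\begin{proof}
Put $M_0:=\psi_1(M)$. For $n\ge1$ put $M_n:=\psi_n(M')$, $H_n:=\psi_{n+1}(G_{n+1})$ and $t_n:=\psi_{n+1}(a_n')$. The definitions and (C2) give
\[L=\langle M_0,M_n\rangle,\quad H_n\le M_0,\quad M_n=t_nM_0t_n,\quad t_n\in M_{n+1}=\langle H_n,t_nH_nt_n\rangle .\]
Let $L$ act without inversions on a simplicial tree. By (C3), the fixed set $F_n$ of $M_n$ is a non-empty subtree for each $n\ge0$. Let $\delta_n$ be the distance from $F_0$ to $F_n$.

Given $n\geq 1$, choose vertices $x\in F_0$ and $y\in F_n$ at distance $\delta_n$, and a vertex $z\in F_{n+1}$. The group $H_n$ fixes $[x,z]$, and $t_nH_nt_n$ fixes $[y,z]$. Hence the median $c$ of $x,y,z$ lies in $F_{n+1}$. Since $t_nc=c$ and $t_ny\in F_0$, we obtain
\[\delta_n=d(x,c)+d(y,c)=d(x,c)+d(t_ny,c)\ge2\delta_{n+1}.\]
The $\delta_n$ are non-negative integers, so $\delta_n=0$ for some $n\ge1$. Then $L=\langle M_0,M_n\rangle$ fixes a vertex.
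\end{proof}

\section{Construction of the maps between the trees}\label{sec:maps}

Let $T_n$ be the tree for $L_n$ given by (F1), with all edges of length $2^{-n}$. Write $e_n=[p_n,q_n]$ for its fundamental edge, where $M$ fixes $p_n$ and $M'$ fixes $q_n$.

By \eqref{eq:a}, the edges $e_{n+1}$ and $a_n'e_{n+1}$ are distinct. They meet at $q_{n+1}$, so there is an isometry
\[f_n:\ e_n\longrightarrow e_{n+1}\cup a_n'e_{n+1},\qquad p_n\mapsto p_{n+1},\quad q_n\mapsto a_n'p_{n+1}.\]
The group $\phi_n(M)$ fixes $f_n(p_n)$, and $\phi_n(M')$ fixes $f_n(q_n)$. Hence $\phi_n(G_n)$ fixes all of $f_n(e_n)$. Therefore the rule $f_n(hx):=\phi_n(h)f_n(x)$, for $h\in L_n$ and $x\in e_n$, defines an equivariant map $f_n:T_n\to T_{n+1}$. Let $f_{nm}:T_n\to T_m$, $m\ge n$, denote the composites.

\begin{lemma}[cf.\ {\cite[Lemma~5.4]{Min}}]\label{lem:stab}
For $m\ge n$ we have $\St_{L_m}(f_{nm}(e_n))=G_n$.
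\end{lemma}

\begin{proof}
We use induction on $m-n$, the case $m=n$ being (F1). Let $m>n$, $\phi:=\phi_{n+1,m}$ and $\sigma:=f_{n+1,m}(e_{n+1})$. Then $f_{nm}(e_n)=\sigma\cup\phi(a_n')\sigma$, and $\St_{L_m}(\sigma)=G_{n+1}=\phi(G_{n+1}')$ by induction. Since $\phi$ is injective on $M'$, (C4) yields
\[\St_{L_m}(f_{nm}(e_n))=\phi(G_{n+1}')\cap\phi(a_n'G_{n+1}'a_n')=\phi(G_n')=G_n.\qedhere\]
\end{proof}

A \emph{turn} in $T_n$ is an edge path made of two distinct edges. Every turn is a translate of $(e_n,ge_n)$ or of $(e_n,g'e_n)$ for some $g\in M\setminus G_n$, and we call such a $g$ a \emph{label} of the turn. The label is determined up to multiplication by elements of $G_n$ on both sides, and reversing the turn inverts it. So it makes sense to call a turn \emph{legal} if its labels lie outside $G$, and \emph{illegal} otherwise. A \emph{legal path} is a finite edge path without backtracking in which every turn is legal. Legal paths are geodesic, and a single edge is legal.

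The next lemma describes what $f_n$ does to a turn. The element $a_nga_n$ in its proof also arises in the proof of \cite[Lemma~5.3]{Min}.

\begin{lemma}\label{lem:turn}
Let $\tau$ be a turn in $T_n$ with label $g$, so that $f_n(\tau)$ is a path of four edges.
\begin{itemize}
\item[(a)] If $g\notin G_{n+1}$, then $f_n(\tau)$ does not backtrack, and its three turns have labels $a_n$, $g$, $a_n$.
\item[(b)] If $g\in G_{n+1}$, then the two middle edges of $f_n(\tau)$ cancel, and the other two form a legal turn.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=a_n$ and $e=e_{n+1}$. The image of $(e_n,ge_n)$ is the path
\begin{equation}\label{eq:four}
(a'e,\ e,\ ge,\ ga'e).
\end{equation}
The image of $(e_n,g'e_n)$ is $(e,\,a'e,\,a'ge,\,a'ga'e)$, which is the translate of \eqref{eq:four} by $a'$. So it is enough to consider \eqref{eq:four}. Its consecutive pairs of edges are $a'(e,a'e)$, $(e,ge)$ and $g(e,a'e)$, which proves (a).

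If $g\in G_{n+1}$, then $g=g'$ in $L_{n+1}$ and $ge=e$. The first and last edges form the pair $(a'e,g'a'e)=a'\bigl(e,(aga)'e\bigr)$. As $g\notin G_n$, we have $aga\notin G$ by \eqref{eq:a}, so this pair is a legal turn.
\end{proof}

Since $a_n\notin G$, part (a) shows that \emph{each $f_{nm}$ maps every legal path isometrically onto a legal path.}

\section{Showing that distances stabilize}\label{sec:conv}

For $x\in T_n$ and $m\ge n$ we abbreviate $f_{nm}(x)$ to $x_m$. The following proposition implies that the trees $T_n$ converge strongly in the sense of Gillet and Shalen \cite{GS}.

\begin{prop}\label{prop:legal}
Let $x,y\in T_n$. For all sufficiently large $m$, the points $x_m$ and $y_m$ lie on a common legal path. In particular, the distance between them is eventually constant.
\end{prop}

\begin{proof}
Legal paths stay legal, so it is enough to find one such $m$.

Suppose first that $x$ and $y$ are vertices and that $[x,y]$ has exactly one illegal turn, with label $g$. Take $k\ge n$ such that $g\in G_{k+1}\setminus G_k$. By Lemma~\ref{lem:turn}(a), applied $k-n$ times, $f_{nk}([x,y])$ is a geodesic with exactly one illegal turn, still labelled $g$. Now apply $f_k$, using part (b) at this turn and part (a) at the others. After one pair of edges is cancelled, a legal path from $x_{k+1}$ to $y_{k+1}$ remains.

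For arbitrary vertices $x,y$ we use induction on the number of edges in $[x,y]$. If there is at most one, the path is legal. Otherwise pick an interior vertex $z$. By induction, $[x_m,z_m]$ and $[z_m,y_m]$ are both legal for some $m$. The geodesic $[x_m,y_m]$ is a subpath of the first followed by a subpath of the second. So it is either legal or has exactly one illegal turn, and the latter case was treated above.

Finally, let $x,y$ be any points, and choose an edge containing each of them. For large $m$, all the geodesics joining the images of the endpoints of these edges are legal. The images of the edges are segments containing $x_m$ and $y_m$, so one of those geodesics contains both points.
\end{proof}

Let $T$ be the direct limit of the \emph{sets} $T_n$ under the maps $f_n$, with canonical maps $\theta_n:T_n\to T$. Thus any finitely many points of $T$ come from a single $T_n$, and $\theta_n(x)=\theta_n(y)$ exactly when $x_m=y_m$ for large $m$. The group $L$ acts on $T$ by $\psi_n(h)\theta_n(x):=\theta_n(hx)$. Define $d(\theta_n(x),\theta_n(y))$ to be the eventual distance between $x_m$ and $y_m$.

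\begin{thm}\label{thm:tree}
The space $(T,d)$ is an $\R$-tree. The action of $L$ on it is isometric and non-trivial, and has finite arc stabilizers.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:legal}, the distances among finitely many points of $T$ are all attained in $T_m$ for large $m$. Hence $d$ is an $L$-invariant metric satisfying the four-point inequality. Each $\theta_m$ is isometric on legal paths, so the same proposition shows that $T$ is geodesic. By (F3) it is an $\R$-tree.

Suppose that $L$ fixes a point $\theta_n(x)$. Then, for large $m$, we have $(hx)_m=x_m$ for all $h$ in a finite generating set of $L_n$. So $L_m=\phi_{nm}(L_n)$ fixes $x_m$, contrary to (F1).

Let $I$ be an arc of $T$. For all large $n$, it is the isometric image under $\theta_n$ of a segment of $T_n$. Once $2^{-n}$ is less than half the length of $I$, this segment contains an edge. After translating $I$, we may therefore assume that $\theta_n(e_n)\subseteq I$. Any $h\in\St_L(I)$ fixes $\theta_n(p_n)$ and $\theta_n(q_n)$. So for some $m\ge n$ it is the image of an element of $L_m$ that fixes $f_{nm}(p_n)$ and $f_{nm}(q_n)$. This element fixes the geodesic $f_{nm}(e_n)$ between these two points, and hence lies in $G_n$ by Lemma~\ref{lem:stab}. Thus $h\in\psi_m(G_n)=\psi_n(G_n)$. We conclude that $\St_L(I)$ is contained in the finite group $\psi_n(G_n)$.
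\end{proof}

\section{Construction of suitable subgroups of Thompson's group $V$}\label{sec:V}

\subsection{Swaps}
Let $\C$ be the set of infinite binary sequences. The \emph{cone} $u\C$ of a finite binary word $u$ consists of the sequences that begin with $u$. Two words are \emph{incomparable} if their cones are disjoint. Let $\Omega$ be a finite set of pairwise incomparable words. A permutation $\pi$ of $\Omega$ acts on $\C$ by $u\xi\mapsto\pi(u)\xi$ for $u\in\Omega$ and $\xi\in\C$, and fixes all other sequences. We write $\Sym(\Omega)$ for the resulting finite group of bijections of $\C$. The transposition $(u\ \ v)$ of two incomparable words is called a \emph{swap}. Clearly
\begin{equation}\label{eq:split}
(u\ \ v)=(u0\ \ v0)(u1\ \ v1).
\end{equation}

Let $V$ be the group generated by all swaps. This is Thompson's group $V$ (see \cite{BQ}, whose notation we use), but we need nothing about it beyond this definition. A generation criterion of the same kind as the next lemma appears in \cite[Thm.~2.9]{BDHH}.

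\begin{lemma}\label{lem:gen}
Let $P$ be a finite set of at least three words whose cones partition $\C$, and let $y,z\in P$ be distinct. Then $\Sym(P)$, $(y\ \ z0)$ and $(y\ \ z1)$ generate $V$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. We claim that $(u\ \ vs)\in H$ for all distinct $u,v\in P$ and all words $s$. If $s$ is empty, this swap lies in $\Sym(P)$. If $s$ is a letter, it is conjugate to $(y\ \ zs)$ under $\Sym(P)$. The claim now follows by induction on the length of $s$, because for a letter $\epsilon$, a word $t$ and $r\in P\setminus\{u,v\}$ we have
\[(u\ \ v\epsilon t)=(r\ \ v\epsilon)\,(u\ \ rt)\,(r\ \ v\epsilon).\]

Next let $us$ and $vt$ be incomparable words, where $u,v\in P$ may be equal. Choosing $r\in P\setminus\{u,v\}$, we get
\[(us\ \ vt)=(r\ \ us)\,(r\ \ vt)\,(r\ \ us)\in H.\]
Every sufficiently long word has a prefix in $P$. So, by repeated use of \eqref{eq:split}, every swap is a product of swaps of this form.
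\end{proof}

The following fact is well known; property (FA) for $V$ is due to Brown (see \cite[Thm.~4.4]{Farley}). We deduce it from a triangle of finite subgroups, an idea found in \cite{Brown} and \cite{Bridson}.

\begin{lemma}\label{lem:VFA}
The group $V$ is finitely generated and has (FA).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gen} with $P=\{00,01,1\}$, $y=01$ and $z=1$, the group $V$ is generated by
\[A=\Sym\{00,01\},\qquad B=\Sym\{00,1\},\qquad C=\Sym\{01,10,11\}.\]
Any two of these lie in a common finite group. Indeed, $A$ and $B$ lie in $\Sym(P)$; $A$ and $C$ lie in $\Sym\{00,01,10,11\}$; and, by \eqref{eq:split}, $B$ and $C$ lie in $\Sym\{000,001,01,10,11\}$. So if $V$ acts without inversions on a simplicial tree, (F2) shows that the fixed subtrees of $A$, $B$, $C$ meet pairwise and therefore share a vertex.
\end{proof}

\subsection{The subgroups $G_n$}
For $n\ge1$ define
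\[\Omega_n:=\{1^j00,\ 1^j01\mid 0\le j<2n\},\qquad G_n:=\Sym(\Omega_n),\qquad a_n:=(1^{2n}0\ \ 1^{2n}1).\]
The $G_n$ form a strictly increasing chain of finite subgroups of $V$, and the $a_n$ are involutions.

\begin{thm}\label{thm:V}
With these subgroups and involutions, $M=V$ satisfies (C1)--(C4).
\end{thm}

\begin{proof}
Condition (C3) is Lemma~\ref{lem:VFA}. Fix $n$ and put $w:=1^{2n}$. The cones of the words in $\Omega_n$ partition $\C\setminus w\C$, while $a_n$ moves only points of $w\C$. This gives (C1). Since $a_n$ changes the letter that follows $w$, we have
\begin{align}
G_{n+1}&=\Sym\bigl(\Omega_n\cup\{w00,\ w01,\ w100,\ w101\}\bigr),\notag\\
a_nG_{n+1}a_n&=\Sym\bigl(\Omega_n\cup\{w10,\ w11,\ w000,\ w001\}\bigr).\label{eq:conj}
\end{align}

The cones of the words in $P:=\Omega_n\cup\{w00,w01,w10,w11\}$ partition $\C$. Each swap of $00\in\Omega_n$ with another word of $P$ lies in one of the two groups above, and these swaps generate $\Sym(P)$. The second group also contains $(00\ \ w000)$ and $(00\ \ w001)$. So (C2) follows from Lemma~\ref{lem:gen} with $y=00$ and $z=w00$.

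It remains to prove (C4). Clearly $G_n\subseteq a_nG_{n+1}a_n\cap G$. Conversely, let $g$ lie in this intersection. Call the cones $1^j00\C$ and $1^j01\C$, $j\ge0$, \emph{tiles}. As an element of $G$, the map $g$ permutes the tiles, and it is the identity on any tile that it preserves. It also permutes the cones of the words in \eqref{eq:conj}, and must preserve the number of tiles that such a cone contains. These numbers are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{word} & u\in\Omega_n & w10 & w11 & w000,\ w001\\ \hline
\text{tiles in its cone} & 1 & 2 & \infty & 0
\end{array}
\]
Hence $g$ fixes the words $w10$ and $w11$, and preserves $w000\C\cup w001\C$. This union is the tile $w00\C$, so $g$ is the identity on it. Thus $g$ moves only words of $\Omega_n$, that is, $g\in G_n$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:VFA} and Theorem~\ref{thm:V}, we may apply Sections~\ref{sec:L}--\ref{sec:conv} to $M=V$. This gives a finitely generated group $L$ and an $\R$-tree $T$. Claim (i) is Lemma~\ref{lem:FA}, and claim (ii) is Theorem~\ref{thm:tree}.

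For (iii) we use the usual argument for direct limits, as in \cite{DM,Min}. Let $K$ be finitely presented and let $\pi:K\to L$ be onto. Lift the images of the generators of $K$ to $L_1$. The finitely many relators of $K$ hold for these lifts in some $L_n$, so $\pi=\psi_n\rho$ for a homomorphism $\rho:K\to L_n$. Each element of a finite generating set of $L_n$ has the same image in $L$ as some element of $\rho(K)$. These finitely many equalities already hold in some $L_m$, and then $\phi_{nm}\rho:K\to L_m$ is onto. By (F1), $K$ acts on $T_m$ non-trivially and without inversions, so $K$ does not have (FA).
\end{proof}

\begin{rem}\label{rem:P4}
In our notation, condition (P4) of \cite{Min} says that, for $g\in G_{n+1}\setminus G_n$, the subgroup generated by $G_{n+1}$ and its conjugate by $a_nga_n$ lies in no conjugate of any $G_m$. This forces $a_nga_n\notin G$, so (P1) and (P4) imply (C4). Our example violates (P4). For $w=1^{2n}$ and $g=(w100\ \ w101)$ we have $a_nga_n=(w000\ \ w001)$. The subgroup in question therefore lies in $\Sym\{u0,u1\mid u\in\Omega_{n+1}\}$, which is conjugate in $V$ to $G_{2n+2}$.

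The small cancellation method of \cite{Min} does leave more freedom in choosing the $G_n$. For instance, it can make the arc stabilizers $p$-groups. That refinement is not part of Theorem~\ref{thm:main}, and we do not reprove it.
\end{rem}

\end{document}
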